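\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sH}{\mathsf H}
\newcommand{\bk}{\mathbf k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tV}{\widetilde V}
\newcommand{\hB}{\widehat B}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Sharp Estimates for Generalized Eigenfunctions of Dirac Operators Near Criticality}
\author{Claude}
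\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Dirac operator on $\mathbb R^3$ with eigenfunctions or resonances at the edge of the continuous spectrum. For every small perturbation of its potential we determine, up to constant factors, the $L^\infty$-norm of the generalized eigenfunctions with small momentum $k$. Its square is comparable to one plus a finite sum of Breit--Wigner terms. The largest norm that a small perturbation can produce is of exact order $k^{-L-1}$, where $|x|^{-L-1}$ is the fastest decay of a threshold state. No genericity is assumed, and decay like $|x|^{-2-\varepsilon}$ of the potentials suffices. This extends, sharpens and in one point corrects an upper bound of Pickl.
\end{abstract}

\tableofcontents

\section{Introduction}

A bound state of a Dirac operator moves through the spectral gap when the external field is made stronger, and at a critical field it reaches the continuous spectrum. What happens to it afterwards decides whether a slowly varying field creates pairs. The proof of pair creation by Pickl and D\"urr \cite{PD} expands the state in generalized eigenfunctions. Near a critical potential these functions are large at small momenta, and one has to know how large, uniformly in the distance to the critical potential.

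The closest earlier work is the paper \cite{P} of Pickl. He considers $A+B$, where $A$ is critical and Lipschitz, $(1+|x|)^2A\in L^1\cap L^\infty$, and $B\in L^1\cap L^\infty$. His upper bounds need four further assumptions. The threshold states $\Phi$ must be all eigenfunctions or all resonances. The form $\la\Phi,A\Phi\ra$ must be nondegenerate on them. A moment condition is imposed to keep a coefficient of $k^3$ from vanishing. Finally, $\la\Phi,B\Phi\ra$ must dominate the square of the norm of $B$. In the eigenvalue case his bound has peaks of height $k^{-2}$.

Much more is known about a single critical operator. Resolvent expansions go back to \cite{JK,JN01}. For Dirac operators they were obtained by Erdo\u gan, Green and Toprak \cite{EGT}, who assume decay faster than $|x|^{-11}$ in the eigenvalue case. The multipole moments of threshold states play a role in \cite{SW,CMY}, and their decay for scaling-critical potentials is studied in \cite{Gr}. For one-parameter perturbations, Klaus \cite{K} describes the emerging bound states, and Dinu, Jensen and Nenciu \cite{JN06,JN08,DJN} describe the survival amplitude of a threshold eigenfunction. Resonance widths with arbitrary odd powers of the momentum appear in \cite{JN06}, in accordance with Wigner's threshold law \cite{W}. We are not aware of two-sided estimates on generalized eigenfunctions that hold in a full neighborhood of a critical potential.

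We now describe our results. Let $c=m=\hbar=1$, and let $D^0=-i\alpha\cdot\nabla+\beta$ be the free Dirac operator in the standard representation. For $\bk\in\mathbb R^3$ put $k=|\bk|$ and $E=\sqrt{1+k^2}$. The plane waves of energy $E$ and modulus one are
\[
\chi_{j,\bk}(x)=\frac{e^{i\bk\cdot x}}{\sqrt{2E(E+1)}}\binom{(E+1)e_j}{\sigma\cdot\bk\,e_j},\qquad j=1,2,
\]
where $e_1,e_2$ is the standard basis of $\mathbb C^2$. The outgoing free resolvent is convolution with
\[
G_k=(D^0+E)g_k,\qquad g_k(z)=\frac{e^{ik|z|}}{4\pi|z|}.
\]
The generalized eigenfunction $\phi=\phi(V,j,\bk,\cdot)$ of $D^0+V$ is the bounded solution of the Lippmann Schwinger equation
\begin{equation}\label{LS}
\phi+G_kV\phi=\chi_{j,\bk}.
\end{equation}
For a fixed critical potential $A$ we study
\[
\cS(k,B)=\sup_{j,\;|\bk|=k}\|\phi(A+B,j,\bk,\cdot)\|_\infty .
\]
Let $n$ be the number of independent threshold states, and let $|x|^{-L-1}$ be the fastest decay among them. We prove, for all small $k$ and $B$,
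\[
\cS(k,B)^2\asymp1+\frac1k\sum_{l=1}^n\frac{\gamma_l}{(k^2-\varepsilon_l)^2+\gamma_l^2},
\qquad\quad \sup_{B\text{ small}}\cS(k,B)\asymp k^{-L-1}.
\]
Here $\varepsilon_l-i\gamma_l$ are the eigenvalues of an $n\times n$ matrix. This matrix can be taken to be a polynomial in $k$ if $L\le1$ or if the potentials have compact support. None of the four assumptions above is needed. The height $k^{-2}$ belongs to the case $L=1$.

Section \ref{s2} treats the Lippmann Schwinger equation and the threshold states. The results are stated in Section \ref{s3}, compared with \cite{P} in Section \ref{s4}, and proved in Section \ref{s5}. The longer kernel computations are in the Appendix.

We write $f\lesssim g$ for $f\le Cg$ with $C$ independent of $k$ and $B$, and $f\asymp g$ if also $g\lesssim f$. For Hermitian matrices this is meant in the form sense. We put $\la x\ra=1+|x|$, $\la f,g\ra=\int f^\dagger g$ (a matrix if $f,g$ have several columns), and $\im T=(T-T^*)/2i$. For a matrix $\Lambda>0$, the relation $T\prec\Lambda$ means $\|\Lambda^{-1/2}T\Lambda^{-1/2}\|\lesssim1$.

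\section{Solutions of the Lippmann Schwinger Equation}\label{s2}

\begin{definition}
Let $w(z)=|z|^{-1}+|z|^{-2}$ and
\[
\|V\|=\sup_x\int w(x-y)|V(y)|\,dy .
\]
Let $V_{>R}$ and $V_{\le R}$ be the parts of $V$ in $|x|>R$ and $|x|\le R$. The class $\V$ consists of the bounded measurable Hermitian $4\times4$ matrix functions with $\|V_{>R}\|\to0$ as $R\to\infty$.
\end{definition}

By H\"older's inequality, $\V$ contains all Hermitian $V\in L^p\cap L^\infty$ with $1\le p<3/2$, and $\|V\|\lesssim\|V\|_p+\|V\|_\infty$. So it contains the potentials of \cite{P} and all bounded potentials that are $O(|x|^{-2-\varepsilon})$.

We use $G_k$ for $-1\le k\le1$; the adjoint of $G_k$ is $G_{-k}$. Let $\X$ be the space with norm $\|\la x\ra f\|_\infty$. We shall often use $\int|V|\la y\ra^{-1}\le\|V\|$ and
\begin{equation}\label{basic}
\begin{gathered}
|G_k(z)|\lesssim w(z),\qquad|\partial_kG_k(z)|\lesssim1+|k|/|z|,\\
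w(x-y)\la y\ra^{-1}\lesssim\la x\ra^{-1}\big(w(x-y)+\la y\ra^{-1}\big).
\end{gathered}
\end{equation}
The last inequality follows from $\la x\ra\le\la y\ra+|x-y|$.

\begin{lemma}\label{map}
Let $A,B\in\V$ and $V=A+B$.
\begin{itemize}
\item[(a)] On $L^\infty$ and on $\X$ the operator $G_kV$ has norm $\lesssim\|V\|$. On $L^\infty$ it is compact and norm continuous in $k$, and its values are continuous functions vanishing at infinity.
\item[(b)] If $\|B\|$ is small, $u\in L^\infty$ and $u+G_kVu=f\in\X$, then $\|u\|_\X\lesssim\|f\|_\X+\|u\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The norm bounds follow from \eqref{basic}. The other claims in (a) follow from \eqref{basic} and the Arzel\`a--Ascoli theorem for $V_{\le R}$, and they persist in the norm limit $R\to\infty$. For (b), choose $R$ so that $G_kV_{>R}$ has norm at most $1/2$ on both spaces. Then solve $(1+G_kV_{>R})u=f-G_kV_{\le R}u$ by the Neumann series.
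\end{proof}

We also need partial waves. Let $Y_{\ell m}$ be real orthonormal spherical harmonics, and let $j_\ell$, $h_\ell^{(1)}$ be the spherical Bessel and Hankel functions. Put
\[
\mathfrak j_{\ell m}(y)=k^{-\ell}j_\ell(k|y|)Y_{\ell m}(\hat y),\qquad
\mathfrak h_{\ell m}(x)=ik^{\ell+1}h^{(1)}_\ell(k|x|)Y_{\ell m}(\hat x).
\]
Both are entire in $k$, and $\mathfrak j_{\ell m}$ is even in $k$. For $|y|<|x|$ we have $g_k(x-y)=\sum\mathfrak h_{\ell m}(x)\mathfrak j_{\ell m}(y)$. For a scalar function $f$ let $[f]$ be the $4\times2$ matrix with upper block $f$ and lower block $-i\sigma\cdot\nabla f/(E+1)$. Define
\[
\sJ^k_{\ell m}=[\mathfrak j_{\ell m}],\qquad\sH^k_{\ell m}=(E+1)[\mathfrak h_{\ell m}],\qquad q^k_{\ell m}(F)=\la\sJ^k_{\ell m},F\ra .
\]
The columns of $\sJ^k_{\ell m}$ solve the free Dirac equation with energy $E$, and so do those of $\sH^k_{\ell m}$ away from the origin. The vectors $q^k_{\ell m}(F)\in\mathbb C^2$ are the multipole moments of $F$.

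For $k>0$ we have
\[
\frac{G_k-G_{-k}}{2i}(x-y)=\frac{Ek}{8\pi^2}\sum_j\int_{S^2}\chi_{j,k\omega}(x)\chi_{j,k\omega}(y)^\dagger d\omega .
\]
With Parseval's identity on $S^2$ this gives the optical theorem: for $F\in L^1\cap L^\infty$,
\begin{equation}\label{opt}
\pm\im\la F,G_{\pm k}F\ra=\frac{Ek}{8\pi^2}\sum_j\int_{S^2}|\la\chi_{j,k\omega},F\ra|^2d\omega
=(E+1)\sum_{\ell,m}k^{2\ell+1}|q^k_{\ell m}(F)|^2 .
\end{equation}

Our main tool is the Green's function with its first multipoles removed,
\[
K^\nu_k(x,y)=G_k(x-y)-\sum_{\ell<\nu}\sum_m\sH^k_{\ell m}(x)\sJ^k_{\ell m}(y)^\dagger .
\]
At zero energy, such subtractions are familiar from unique continuation; see Sawyer \cite{Sa}. The weights that work uniformly in $k$ are
\[
t(x)=|k|+\la x\ra^{-1},\qquad\rho_p(x)=\la x\ra^{-1}t(x)^p .
\]

\begin{lemma}\label{ker}
Fix integers $\ell,\nu\ge0$. For $|k|\le1$, $|x|\ge2$ and all $y$ we have $|\sH^k_{\ell m}(x)|\lesssim\rho_\ell(x)$, $|\sJ^k_{\ell m}(y)|\lesssim t(y)^{-\ell}$ and
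\begin{equation}\label{K}
|K^\nu_k(x,y)|\rho_p(y)\lesssim\rho_p(x)\big(w(x-y)+\la y\ra^{-1}\big),\qquad p\in\{\nu-1,\nu\},\ p\ge0 .
\end{equation}
For $0<k\le1$ and $F\in L^1$,
\begin{equation}\label{pw}
|\la\chi_{j,k\omega},F\ra|\lesssim\sum_{\ell<\nu}\sum_mk^\ell|q^k_{\ell m}(F)|+k^\nu\int|F|\,t^{-\nu}.
\end{equation}
\end{lemma}

The proof is in the Appendix. By \eqref{K}, if $R$ is large and $\|B\|$ is small, then $K^\nu_k(A+B)_{>R}$ has norm at most $1/2$ on functions on $\{|x|>R\}$ with the norm $\|u/\rho_p\|_\infty$.

\subsection{Critical Potentials}

\begin{definition}
For $A\in\V$ let $\N=\{\Phi\in L^\infty:\Phi+G_0A\Phi=0\}$ and $n=\dim\N$. As in \cite{P}, $A$ is \emph{critical} if $n\ge1$. Its \emph{order} is
\[
L=\sup\{\ell\in\mathbb N_0:\ \text{some }\Phi\in\N\setminus\{0\}\text{ is }O(\la x\ra^{-\ell-1})\}.
\]
\end{definition}

By Lemma \ref{map}, $n<\infty$ and $\N\subset\X$, so $L\ge0$.

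\begin{lemma}\label{multi}
Let $\Phi\in\N$ be $O(\la x\ra^{-\nu-1})$ and put $F=-A\Phi$. Then $q^0_{\ell m}(F)=0$ for $\ell<\nu$, and
\[
\Phi=\sum_m\sH^0_{\nu m}\,q^0_{\nu m}(F)+o(|x|^{-\nu-1}).
\]
If all $q^0_{\nu m}(F)$ vanish, then $\Phi=O(\la x\ra^{-\nu-2})$.
\end{lemma}

\begin{proof}
Write $\Phi=K_0^{\nu+1}F+\sum_{\ell\le\nu}\sum_m\sH^0_{\ell m}q^0_{\ell m}(F)$. By \eqref{K}, $K_0^{\nu+1}F_{\le R}=O(\rho_{\nu+1})$ and $|K_0^{\nu+1}F_{>R}|\lesssim\|A_{>R}\|\rho_\nu$. Hence $K_0^{\nu+1}F=o(\rho_\nu)$. The upper block of $\sH^0_{\ell m}$ is a nonzero multiple of $|x|^{-\ell-1}Y_{\ell m}$, which gives the first two claims.

In the last case, $(1+K_0^{\nu+1}A_{>R})\Phi=K_0^{\nu+1}F_{\le R}$ on $|x|>R$. The Neumann series converges for both weights $\rho_\nu$ and $\rho_{\nu+1}$, so $\Phi=O(\rho_{\nu+1})$.
\end{proof}

In particular, $\Phi\in L^2$ if and only if $q^0_{00}(A\Phi)=0$, and $L=0$ means that all threshold states are resonances. The next lemma, proved in the Appendix, applies to every critical potential admitted in \cite{P}.

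\begin{lemma}\label{finite}
If $A\in\V$ is critical and $|A(x)|\le C\la x\ra^{-2}$, then $L<\infty$.
\end{lemma}

We shall use unique continuation in the following form \cite{Je}. If $V$ is bounded, an $H^1_{\rm loc}$-solution of $(D^0+V-1)\Psi=0$ on a connected open set vanishes identically once it vanishes on a ball.

\section{Generalized Eigenfunctions for Critical Potentials with Small Perturbations}\label{s3}

From now on $A\in\V$ is critical of order $L<\infty$. Fix a basis $\Phi_1,\dots,\Phi_n$ of $\N$, orthonormal if $\N\subset L^2$, and let $\hB$ be the matrix $\la\Phi_i,B\Phi_l\ra$. For an $n\times n$ matrix $Z$ with $\im Z<0$ and eigenvalues $\varepsilon_l-i\gamma_l$ put
\[
\cB(Z,k)=1+\frac1k\im\tr(Z-k^2)^{-1}=1+\frac1k\sum_{l=1}^n\frac{\gamma_l}{(k^2-\varepsilon_l)^2+\gamma_l^2}.
\]
The $n\times n$ matrices $Z(k,B)$ and $H_B=H_B^*$ and the $2\times n$ matrix $Q_B$ in the following theorem are defined in \eqref{defZ}. The last two are uniformly bounded and do not depend on $k$.

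\begin{thm}\label{T1}
There are $\delta,k_0>0$ such that, for all $B\in\V$ with $\|B\|\le\delta$ and all $0<k\le k_0$, equation \eqref{LS} with $V=A+B$ has exactly one bounded solution, and the following hold.
\begin{itemize}
\item[(a)] $\cS(k,B)^2\asymp\cB(Z(k,B),k)$.
\item[(b)] $-\im Z(k,B)\gtrsim k^{2L+1}$ and $Z(k,B)-H_B\prec kQ_B^*Q_B+k^3$.
\item[(c)] $H_B=O(\|B\|)$. If $\N\subset L^2$, then $Q_B=O(\|B\|)$ and $H_B=2\hB+O(\|B\|^2)$.
\item[(d)] For each $j$ and $\bk$ there is $\Phi^B_{j,\bk}\in\N$ such that $\phi=\phi(A+B,j,\bk,\cdot)$ satisfies
\[
\|\phi\|_\infty\asymp1+\|\Phi^B_{j,\bk}\|_\infty,\qquad
\|\phi-\Phi^B_{j,\bk}\|_\infty\lesssim1+(\|B\|+k^2)\|\Phi^B_{j,\bk}\|_\infty .
\]
\end{itemize}
\end{thm}

In two large classes the dependence on $k$ can be made completely explicit.

\begin{thm}\label{T2}
Assume that (i) $L\le1$, or (ii) $A$ and $B$ vanish outside a fixed ball, on which the constants may then depend. For small $\delta,k_0$ there are uniformly bounded matrices $H=H^*$ and $P_0,\dots,P_{L-1}\ge0$, depending on $B$ but not on $k$, such that
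\[
\cS(k,B)^2\asymp\cB\Big(H-i\sum_{\ell<L}k^{2\ell+1}P_\ell-ik^{2L+1},\ k\Big)
\]
for $\|B\|\le\delta$ and $0<k\le k_0$. In case (i), $H=H_B$, and $P_0=Q_B^*Q_B$ if $L=1$. If $\N\subset L^2$, then $P_0=O(\|B\|^2)$, and the eigenvalues of $H$ differ from those of $2\hB$ by $O(\|B\|^2)$.
\end{thm}

The third theorem gives the worst case for each individual $A$.

\begin{thm}\label{T3}
For each small $\delta>0$ there is $k_0>0$ such that
\[
\sup_{\|B\|\le\delta}\cS(k,B)\asymp k^{-L-1},\qquad0<k\le k_0 .
\]
The lower bound is attained by potentials $B_k\in\V$ supported in a fixed ball, with $\|B_k\|_\infty\to0$ as $k\to0$.
\end{thm}

To evaluate $\cB$ we use an elementary identity. If $h$ is Hermitian, $\Gamma>0$ and $M=h-i\Gamma$, then
\begin{equation}\label{id}
\im M^{-1}=M^{-1}\Gamma(M^*)^{-1}=(\Gamma+h\Gamma^{-1}h)^{-1}.
\end{equation}
The quadratic form of $\Gamma+h\Gamma^{-1}h$ is $|\Gamma^{1/2}x|^2+|\Gamma^{-1/2}hx|^2$. Therefore, for a second such pair $h',\Gamma'$,
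\begin{equation}\label{comp}
\Gamma'\asymp\Gamma\ \text{ and }\ h'-h\prec\Gamma\quad\Longrightarrow\quad\im(h'-i\Gamma')^{-1}\asymp\im(h-i\Gamma)^{-1}.
\end{equation}

In the two situations considered in \cite{P} we obtain the following.

\begin{corollary}\label{cor}
Let $k$ and $\|B\|$ be small, and put $d=\operatorname{dist}(k^2,\operatorname{spec}H_B)$ and $b=k+\|B\|$.
\begin{itemize}
\item[(a)] If $L=0$, then $\cS(k,B)\asymp(d+k)^{-1}$.
\item[(b)] If $L=1$ and $\N\subset L^2$, then
\[
\frac{k}{d+k^2b}\lesssim\cS(k,B)\lesssim1+\frac{b}{d+k^2b}.
\]
\item[(c)] In case (b), let $B=\mu B_0$, where $B_0\in\V$ is fixed and the eigenvalues $b_1,\dots,b_n$ of $\hB_0$ are nonzero. Then
\[
\cS(k,\mu B_0)\asymp1+\sum_{l=1}^n\frac{k}{|k^2-2\mu b_l|+k^3},\qquad\|\phi-\Phi^B_{j,\bk}\|_\infty\lesssim1 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{T2} and \eqref{id}, $\cS^2\asymp1+(k\lambda)^{-1}$, where $\lambda$ is the least eigenvalue of $\Lambda+(H_B-k^2)\Lambda^{-1}(H_B-k^2)$. In (a) we have $\Lambda=k$, so $\lambda=k+d^2/k$. In (b) we have $k^3\le\Lambda\lesssim kb^2$, so
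\[
k^3+d^2/(kb^2)\lesssim\lambda\lesssim kb^2+d^2/k^3 .
\]
For (c), fix a large $C$ and let $d_0=\min_l|k^2-2\mu b_l|$. If $|\mu|\le Ck^2$, then $b\asymp k$ and $d=d_0+O(k^4)$. Otherwise $d\asymp d_0\asymp|\mu|$, and (b) together with $\cS\ge1$ gives $\cS\asymp1+k/|\mu|$. In both cases the first claim follows, and $(|\mu|+k^2)\cS\lesssim1$. Theorem \ref{T1}(d) then gives the second claim.
\end{proof}

Charge conjugation preserves $\V$ and gives the same results at the energy $-1$.

\section{Discussion of the Result}\label{s4}

\begin{itemize}
\item[(a)] A Breit--Wigner term of width $\gamma_l$ produces a peak of $\cS$ of height $(k\gamma_l)^{-1/2}$. Theorems \ref{T1} and \ref{T3} say that no perturbation makes a resonance narrower than $k^{2L+1}$, and that some perturbation achieves this width. A compactly supported radial potential that is critical in a partial wave whose upper component has orbital angular momentum $\ell$ has $L\ge\ell$. So no fixed power of $k^{-1}$ serves for all critical potentials.

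\item[(b)] Corollary \ref{cor}(c) turns the one-parameter estimate \cite[Corollary 3.7]{P} into a two-sided one, without definiteness of $\hB_0$. Corollary \ref{cor}(b) has the form of the main theorem of \cite{P}, and it holds for all small $B$. It locates the peaks by $H_B$ instead of the first order matrix $\hB$, and this change is necessary, as we now explain.

Let $\mathcal W_K$ be the set of $B\in L^1\cap L^\infty$ with
\[
\|\Phi\|_\infty^2(\|B\|_1+\|B\|_\infty)^2\le K|\la\Phi,B\Phi\ra|\qquad\text{for all }\Phi\in\N .
\]
Read the operator $P^\parallel_\N B$ of \cite{P} as $\hB$, as is done in the proof there. Then \cite[Theorem 3.4]{P} asserts, for some $K$ and some matrix $\widehat R$, bounds which imply
\begin{equation}\label{old}
\cS(k,B)\lesssim1+\frac{k+\|B\|_1+\|B\|_\infty}{\min_{|x|=1}|(\hB+\widehat Rk^2)x|+k^3}
\qquad(B\in\mathcal W_K,\ k\text{ small}).
\end{equation}
However, on $\mathcal W_K$ the second order shift of a peak can be of order $k^2$, while its width is $k^3$.

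\begin{prop}\label{counter}
Let $A$ have compact support, $\N\subset L^2$ and $L=1$. Then \eqref{old} is false for every $K>0$ and every $\widehat R$, already for purely electric $B$.
\end{prop}

The proof is in the Appendix.

\item[(c)] Some questions remain open. For $L\ge2$ and potentials without compact support we prove Theorems \ref{T1} and \ref{T3}, but not the polynomial form of Theorem \ref{T2}. We do not know whether $L=\infty$ occurs for some $A\in\V$ that violates the bound in Lemma \ref{finite}. The potentials $B_k$ in Theorem \ref{T3} are Hermitian matrices and need not be four-potentials. We do not treat $k$-derivatives.
\end{itemize}

\section{Proof of the Theorems}\label{s5}

We first remove the threshold states by a perturbation of finite rank, a device we take from Jensen and Nenciu \cite{JN01}. Let $\Phi=(\Phi_1,\dots,\Phi_n)$. Choose a bounded, compactly supported $4\times n$ matrix function $W$ with $\la W,\Phi\ra=1$, and write $W^*f=\la W,f\ra$. With $V=A+B$ put $\tV=V+WW^*$.

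The operator $1+G_0(A+WW^*)$ is injective on $L^\infty$. Indeed, let $u$ be in its kernel. Pairing the equation with $A\Phi\in L^1$ and using $G_0A\Phi=-\Phi$ gives $W^*u=0$. Then $u\in\N$, and hence $u=0$. By Lemma \ref{map}, $1+G_k\tV$ therefore has a uniformly bounded inverse for small $|k|$ and $\|B\|$. Define
\[
U_k=(1+G_k\tV)^{-1}G_kW,\qquad F_k=W-\tV U_k,\qquad M(k)=1-W^*U_k .
\]
Then $U_k=G_kF_k$ is bounded in $\X$, and $F_k$ is bounded in $L^1$. For $k=0$ and $B=0$ we have $U_0=\Phi$, $F_0=-A\Phi$ and $M=0$.

\begin{lemma}\label{red}
For $f\in L^\infty$,
\begin{equation}\label{dual}
W^*(1+G_k\tV)^{-1}f=\la F_{-k},f\ra .
\end{equation}
Moreover $M(-k)=M(k)^*$. For $k>0$, the matrix $\Gamma=-\im M(k)$ is such that $\la c,\Gamma c\ra$ equals \eqref{opt}, both for $F=F_kc$ and for $F=F_{-k}c$. If $\Gamma>0$, then $1+G_{\pm k}V$ are invertible, and the solution of \eqref{LS} is
\begin{equation}\label{phi}
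\phi=(1+G_k\tV)^{-1}\chi_{j,\bk}+U_kc,\qquad c=W^*\phi=M(k)^{-1}\la F_{-k},\chi_{j,\bk}\ra .
\end{equation}
\end{lemma}

\begin{proof}
If $f=y+G_k\tV y$, then $\la F_{-k},f\ra=\la F_{-k}+\tV U_{-k},y\ra=W^*y$. This is \eqref{dual}. Taking $f=G_kW$ gives $W^*U_k=\la U_{-k},W\ra$, that is, $M(k)=M(-k)^*$.

Next, $W^*U_{\pm k}=\la F_{\pm k},G_{\pm k}F_{\pm k}\ra+\la\tV U_{\pm k},U_{\pm k}\ra$, and the last term is Hermitian. This identifies $\Gamma$. The remaining claims follow from $1+G_kV=(1+G_k\tV)(1-U_kW^*)$ and \eqref{dual}.
\end{proof}

The next lemma says that a nearly critical state must radiate, and bounds the state by what it radiates.

\begin{lemma}\label{rad}
For small $k>0$ and $\|B\|$, and all $c\in\mathbb C^n$,
\[
\la c,\Gamma c\ra\gtrsim k^{2L+1}|c|^2,\qquad
|\la\chi_{j,k\omega},F_{\pm k}c\ra|^2\lesssim k^{-1}\la c,\Gamma c\ra .
\]
\end{lemma}

\begin{proof}
Put $u=U_{\pm k}c$, $F=F_{\pm k}c$ and $\eta=k^{-L-1/2}\la c,\Gamma c\ra^{1/2}$. By \eqref{opt},
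\begin{equation}\label{qeta}
|q^k_{\ell m}(F)|\le k^{L-\ell}\eta .
\end{equation}
Since $k^{L-\ell}\rho_\ell\le\rho_L$ for $\ell\le L$, we get $u=K^{L+1}_{\pm k}F+O(\eta\rho_L)$ on $|x|\ge2$. The norm $\|u/\rho_L\|_\infty$ is finite, because $u\in\X$ and $k>0$. Split $F$ at a large fixed radius $R$, and use \eqref{K} and $\|u\|_\infty\lesssim|c|$. This gives
\[
\|u/\rho_L\|_\infty\le C\eta+C_R|c|+C(\|A_{>R}\|+\|B\|)\|u/\rho_L\|_\infty ,
\]
and therefore
\begin{equation}\label{apriori}
|u|\lesssim(\eta+|c|)\rho_L .
\end{equation}

We claim that $|c|\lesssim\eta$. Otherwise there is a sequence along which $k$, $\|B\|$ and $\eta$ tend to zero and $c\to c_*$ with $|c_*|=1$. Then $u\to\Phi c_*$ uniformly, and $\Phi c_*=O(\la x\ra^{-L-1})$ by \eqref{apriori}. Also $|\sJ^k_{Lm}||u|\lesssim\la y\ra^{-1}$, so dominated convergence and \eqref{qeta} give
\[
q^0_{Lm}(-A\Phi c_*)=\lim q^k_{Lm}(F)=0 .
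\]
By Lemma \ref{multi}, $\Phi c_*=O(\la x\ra^{-L-2})$, which contradicts the definition of $L$. This proves the first inequality.

Now \eqref{apriori} gives $\int|F|t^{-L}\lesssim\eta$. By \eqref{pw} with $\nu=L$ and \eqref{qeta}, $|\la\chi_{j,k\omega},F\ra|\lesssim k^L\eta$. This is the second inequality.
\end{proof}

The dependence of $M$ on $k$ is described by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{exp}
Let $Q=q^0_{00}(F_0)$ and $s(c)=|Qc|+k|c|$. There is a Hermitian matrix $N\asymp1$, independent of $k$, such that for small $k>0$ and $\|B\|$:
\begin{itemize}
\item[(a)] $\|(U_k-U_0)c\|_\infty\lesssim k\,s(c)$;
\item[(b)] $M(k)-M(0)+k^2N\prec kQ^*Q+k^3$;
\item[(c)] $kQ^*Q\lesssim\Gamma+k^3$.
\end{itemize}
If $\N\subset L^2$, then $Q=O(\|B\|)$ and $N=\frac12+O(\|B\|)$.
\end{lemma}

We can now define
\begin{equation}\label{defZ}
\begin{gathered}
Z(k,B)=k^2+N^{-1/2}M(k)N^{-1/2},\\
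H_B=N^{-1/2}M(0)N^{-1/2},\qquad Q_B=QN^{-1/2}.
\end{gathered}
\end{equation}
With $\widetilde R_B=(1+G_0\tV)^{-1}G_0$ we have $U_0=\Phi-\widetilde R_BB\Phi$. So \eqref{dual} gives
\begin{equation}\label{M0}
M(0)=\la U_0,B\Phi\ra=\hB-\la\widetilde R_0B\Phi,B\Phi\ra+O(\|B\|^3),
\end{equation}
where the middle term is $O(\|B\|^2)$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{rad}, $\Gamma>0$, so \eqref{LS} is uniquely solvable. Parts (b) and (c) follow from Lemmas \ref{rad} and \ref{exp} and from \eqref{M0}.

We have $\|\phi\|_\infty\ge1$, since $\phi-\chi_{j,\bk}$ vanishes at infinity. Hence \eqref{phi} gives $\|\phi\|_\infty\asymp1+|c|$. Write $M=M(k)$ and $c=M^{-1}f$ with $f=\la F_{-k},\chi_{j,k\omega}\ra$. By Lemma \ref{red} and \eqref{id},
\[
\sum_j\int_{S^2}|c|^2d\omega=\frac{8\pi^2}{Ek}\tr\big(M^{-1}\Gamma(M^*)^{-1}\big)=\frac{8\pi^2}{Ek}\im\tr M^{-1}.
\]
Lemma \ref{rad} says that $|\Gamma^{-1/2}f|^2\lesssim k^{-1}$. So for every $j$ and $\omega$,
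\[
|c|^2\lesssim k^{-1}\|M^{-1}\Gamma^{1/2}\|^2\le k^{-1}\im\tr M^{-1}.
\]
Together these give
\begin{equation}\label{SM}
\cS(k,B)^2\asymp1+k^{-1}\im\tr M(k)^{-1}.
\end{equation}
Since $\im M^{-1}>0$ and $N\asymp1$, this is (a).

For (d) put $\Phi^B_{j,\bk}=\Phi c$. From $\|\Gamma^{1/2}M^{-1}\Gamma^{1/2}\|\le1$ we get $\la c,\Gamma c\ra\lesssim k^{-1}$. Lemma \ref{exp}(c) then gives $k\,s(c)\lesssim1+k^2|c|$. Now use \eqref{phi}, Lemma \ref{exp}(a) and $\|U_0-\Phi\|_\infty\lesssim\|B\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $L\le1$. Lemmas \ref{rad} and \ref{exp} show that $\Gamma\asymp kQ^*Q+k^3$, and that $\Gamma\asymp k$ if $L=0$. The claim follows from Theorem \ref{T1} and \eqref{comp}.

Now let $L\ge2$, and let $A,B,W$ be supported in a ball $\Omega$. We work in $L^\infty(\Omega)$ and put $\lambda=k^2$. We shall evaluate the multipole moments at the resonance energies, as in the $R$-matrix theory of \cite{WE}.

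\emph{Step 1: an analytic model.} Write $G_k=G^e+i\cJ\cJ^*$. Here
\[
G^e=(D^0+E)\frac{\cos k|z|}{4\pi|z|}
\]
is analytic in $\lambda$ and symmetric for real $\lambda$. The operator $\cJ:\ell^2\to L^\infty(\Omega)$ has the columns $((E+1)k^{2\ell+1})^{1/2}\sJ^k_{\ell m}$, and its norm is $O(k^{1/2})$.

Define $U^e,F^e,h^e$ like $U_k,F_k,M(k)$, with $G^e$ in place of $G_k$. Let $q_\ell(\lambda)$ be the matrix formed by the $q^k_{\ell m}(F^e)$ for $\ell<L$, and put $q_L=1$. These objects are analytic in a fixed disc around $\lambda=0$ and Lipschitz in $B$, and $h^e$ is Hermitian for real $\lambda$.

From $U_k-U^e=i(1+G^e\tV)^{-1}\cJ\cJ^*F_k$ and the analogue of \eqref{dual} we obtain
\[
M(k)=h^e-i(\cJ^*F^e)^*\cJ^*F_k,\qquad\cJ^*F^e=(1+O(k))\cJ^*F_k .
\]
Since $\Gamma=(\cJ^*F_k)^*\cJ^*F_k$, it follows that $M(k)-h^e\prec\Gamma$ and $\Gamma\asymp(\cJ^*F^e)^*\cJ^*F^e$. The partial waves with $\ell\ge L$ contribute $O(k^{2L+1})$ to the last matrix. Lemma \ref{rad} therefore gives
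\[
\Gamma\asymp aa^*,\qquad\text{where }a^*=\big(k^{\ell+1/2}q_\ell(\lambda)\big)_{0\le\ell\le L}.
\]

For $B=0$ and $c\in\ker Q$, Lemma \ref{exp}(b) shows that $-\la c,\partial_\lambda h^e(0)c\ra=\la c,Nc\ra$. Also $q_0(0)=Q$. So for a large fixed $C_1$, the function
\[
h(\lambda)=h^e(\lambda)-C_1\lambda\,q_0(\bar\lambda)^*q_0(\lambda)
\]
has $N_*:=-h'(0)|_{B=0}>0$. As $h-h^e\prec\Gamma$, formulas \eqref{SM}, \eqref{comp} and \eqref{id} yield
\begin{equation}\label{Sh}
\cS(k,B)\asymp1+k^{-1/2}\|(h-iaa^*)^{-1}a\| .
\end{equation}

\emph{Step 2: the poles of $h^{-1}$.} Given a small $\epsilon$, choose $\lambda_0$ and then $\delta$ so that $\|h'(\lambda)+N_*\|\le\epsilon$ for $|\lambda|\le\lambda_0$, and $\|h(0)\|\le\epsilon\lambda_0$. Then $-\im h(\lambda)/\im\lambda\gtrsim1$. So $\|h^{-1}\|\lesssim|\im\lambda|^{-1}$, and $\im h^{-1}\ge0$ in the upper half disc.

Consequently the poles of $h^{-1}$ are real and simple. Their polar parts are $\Pi/(\varepsilon-\lambda)$ with $\Pi\ge0$, $h(\varepsilon)\Pi=0$ and $\varepsilon=O(\|B\|)$. Each eigenvalue of $h$ decreases strictly on the real axis, so the ranks of the $\Pi$ add up to at most $n$. Integrating $h^{-1}$ over $|\lambda|=\lambda_0$ gives $\sum\Pi=N_*^{-1}+O(\epsilon)$. Hence
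\[
h(\lambda)^{-1}=X(H-\lambda)^{-1}X^*+r(\lambda),\qquad H=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n),
\]
where the $n\times n$ matrix $X$ and its inverse are uniformly bounded. The analytic remainder $r$ is uniformly bounded by the maximum principle.

\emph{Step 3: freezing the moments.} Let $x_l$ be the columns of $X$, and let $\mathsf Q_\ell$ have the columns $q_\ell(\varepsilon_l)x_l$. Put $a_0^*=(k^{\ell+1/2}\mathsf Q_\ell)_{\ell\le L}$. Then $a^*X=a_0^*+O(k^{1/2})(H-\lambda)$. For $\lambda\notin\operatorname{spec}H$ it follows that
\begin{align*}
h^{-1}a&=X(H-\lambda)^{-1}a_0+O(k^{1/2}),\\
\Theta:=a^*h^{-1}a&=\Theta_0+O(k),\qquad\text{where }\Theta_0=a_0^*(H-\lambda)^{-1}a_0 .
\end{align*}
Both $\Theta$ and $\Theta_0$ are Hermitian. So $\|(1-i\Theta)^{-1}\|\le1$ and $(1-i\Theta)^{-1}=(1-i\Theta_0)^{-1}(1+O(k))$. Therefore
\begin{align*}
(h-iaa^*)^{-1}a&=h^{-1}a(1-i\Theta)^{-1}\\
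&=X(H-\lambda-ia_0a_0^*)^{-1}a_0\,(1+O(k))+O(k^{1/2}).
\end{align*}
Insert this into \eqref{Sh}, and extend the resulting estimate to $\lambda\in\operatorname{spec}H$ by continuity. We get $\cS^2\asymp\cB(H-ia_0a_0^*,k)$. This is the claim with $P_\ell=\mathsf Q_\ell^*\mathsf Q_\ell$, because \eqref{comp} allows us to replace $\mathsf Q_L^*\mathsf Q_L=X^*X$ by $1$.

Finally let $\N\subset L^2$. For $\lambda=O(\|B\|)$ we have $q_0(\lambda)=O(\|B\|)$ and $h(\lambda)=\hB-\lambda/2+O(\|B\|^2)$. The last statement of the theorem follows from the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound follows from \eqref{SM} and $\|M^{-1}\|\lesssim k^{-2L-1}$. For the lower bound we construct, for each small $k$, a potential with a state whose moments below order $L$ vanish exactly.

\emph{Step 1: reduction to a ball.} Take $\Phi_*\in\N\setminus\{0\}$ with $\Phi_*=O(\la x\ra^{-L-1})$, and a closed ball $\Omega_0$ on which $\Phi_*$ has no zeros. Let $\Omega=\{|x|<R\}\supset\Omega_0$ with $R$ large. For $F\in L^4(\Omega)$ and small real $k$, solve
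\[
u=K^L_k(F-A_{>R}u)\qquad\text{on }|x|>R
\]
by the Neumann series. By \eqref{K} and $w\in L^{4/3}_{\rm loc}$, we have $|u|\lesssim\|F\|_4\,\rho_L$. Put
\[
F^\sharp=F-A_{>R}u,\qquad T_kF=(G_kF^\sharp)|_\Omega,\qquad\mathbf q_kF=\big(q^k_{\ell m}(F^\sharp)\big)_{\ell<L,\,m}.
\]
The operator $T_k:L^4(\Omega)\to L^\infty(\Omega)$ is compact.

Both $T_k$ and $\mathbf q_k$ are norm continuous at $k=0$. To see this, apply dominated convergence, with the majorant \eqref{K}, to each term of the Neumann series. This shows that $u(x)$ converges as $k\to0$ for each $x$, uniformly in $\|F\|_4\le1$. A second application gives the claim for $T_k$ and $\mathbf q_k$.

Let $B\in\V$ be supported in $\Omega_0$, and let $\tau\in\mathbb R$. Consider the equations
\begin{equation}\label{sys}
F+(A+B-i\tau1_{\Omega_0})T_kF=0\ \text{ in }\Omega,\qquad\mathbf q_kF=0 .
\end{equation}
By Lemma \ref{multi} they are solved at $k=0$, $B=0$, $\tau=0$ by $F_*=-1_\Omega A\Phi_*$, and $T_0F_*=\Phi_*$.

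\emph{Step 2: the linearization is onto.} The linearization of \eqref{sys} at this solution is the real linear map
\[
(F,B,\tau)\mapsto\big(F+AT_0F+(B-i\tau1_{\Omega_0})\Phi_*,\ \mathbf q_0F\big).
\]
Its restriction to $F$ is Fredholm, so its range is closed and of finite codimension. Let $(\Psi,\mathbf b)$ with $\Psi\in L^{4/3}(\Omega)$ annihilate the range.

Take $F=(D^0-1)v$ with $v\in C_c^\infty(\Omega)$. Then $u=0$, $T_0F=v$ and $\mathbf q_0F=0$. Hence $(D^0+A-1)\Psi=0$ in $\Omega$. By elliptic regularity, $\Psi\in W^{1,p}_{\rm loc}$ for all $p<\infty$.

Varying $B$ gives $\Phi_*\Psi^\dagger+\Psi\Phi_*^\dagger=0$ on $\Omega_0$. So $\Psi=i\theta\Phi_*$ there, with a real function $\theta$. Both spinors solve the same equation, so $(\alpha\cdot\nabla\theta)\Phi_*=0$. Since $(\alpha\cdot\nabla\theta)^2=|\nabla\theta|^2$, the function $\theta$ is constant. Varying $\tau$ gives $\theta=0$, and unique continuation gives $\Psi=0$ in $\Omega$.

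Finally take $F=(D^0-1)(\zeta\sH^0_{\ell m}e)$, where $\ell<L$, $e\in\mathbb C^2$, and $\zeta$ is smooth, zero near the origin and one for $|x|\ge R-1$. By Liouville's theorem, $G_0F=\zeta\sH^0_{\ell m}e$. Comparing expansions at infinity, we see that $q^0_{\ell m}(F)=e$ and that the other moments below order $L$ vanish. Thus $u=0$ for this $F$. So $\mathbf q_0$ is onto, and $\mathbf b=0$.

\emph{Step 3: conclusion.} The linearization remains onto when $B$ is restricted to a suitable space of finite dimension. By the implicit function theorem, \eqref{sys} with $-k$ in place of $k$ has, for small $k>0$, solutions $(F,B_k,\tau)$ that tend to $(F_*,0,0)$ as $k\to0$.

Put $v=G_{-k}F^\sharp$ and $V=A+B_k$. Since the moments vanish, $v=u$ outside $\Omega$. Hence
\[
F^\sharp+Vv=i\tau1_{\Omega_0}v,\qquad|F^\sharp|\lesssim(|A|+1_\Omega)\rho_L,
\]
and $v\to\Phi_*$ uniformly on $\Omega$. We have $\tau\ne0$, because $1+G_{-k}V$ is injective. Taking the imaginary part of $\la F^\sharp,v\ra$ and using \eqref{opt}, we find
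\begin{equation}\label{flux}
\tau\int_{\Omega_0}|v|^2=\frac{Ek}{8\pi^2}\sum_j\int_{S^2}|\la F^\sharp,\chi_{j,k\omega}\ra|^2d\omega .
\end{equation}
By \eqref{pw} with $\nu=L$, this gives $0<\tau\lesssim k^{2L+1}$. On the other hand, \eqref{LS} implies
\[
\la F^\sharp,\chi_{j,k\omega}\ra=\la F^\sharp+Vv,\phi\ra=O\big(\tau\,\cS(k,B_k)\big).
\]
So \eqref{flux} also gives $\tau\lesssim k\tau^2\cS(k,B_k)^2$. Therefore $\cS(k,B_k)^2\gtrsim(k\tau)^{-1}\gtrsim k^{-2L-2}$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}

\subsection*{Proof of Lemma \ref{ker}}

The function $\mathfrak h_{\ell m}$ is $e^{ik|x|}|x|^{-\ell-1}Y_{\ell m}$ times a polynomial of degree $\ell$ in $k|x|$. So it and its gradient are $O(\rho_\ell)$ for $|x|\ge2$. Further,
\[
4\pi(ik)^\ell\,\mathfrak j_{\ell m}(y)=\int_{S^2}e^{ik\omega\cdot y}Y_{\ell m}(\omega)\,d\omega .
\]
Thus the derivatives of order $\nu\ge\ell$ of $\mathfrak j_{\ell m}$ are $O(|k|^{\nu-\ell})$. Also $\mathfrak j_{\ell m}$ vanishes to order $\ell$ at the origin. Since $t(y)^{-1}\asymp\min(\la y\ra,|k|^{-1})$, the bounds on $\sH$ and $\sJ$ follow.

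Let $|y|\ge|x|/2$. Then $t(y)\lesssim t(x)$ and $\rho_p(y)\lesssim\rho_p(x)$, which handles the term $G_k$. For $\ell<\nu$ we have $\ell\le p$, and so
\[
\rho_\ell(x)t(y)^{-\ell}\rho_p(y)=\rho_p(x)\la y\ra^{-1}\big(t(y)/t(x)\big)^{p-\ell}\lesssim\rho_p(x)\la y\ra^{-1}.
\]

Let $|y|\le|x|/2$. Then $t(x)\le t(y)$, and it suffices to show
\begin{equation}\label{near}
|K^\nu_k(x,y)|\lesssim\rho_\nu(x)t(y)^{-\nu}.
\end{equation}
Each term of $K^\nu_k$ is $O(\la x\ra^{-1})$. This proves \eqref{near} if $\nu=0$, and also if $|k|\la y\ra\ge1$, because then $t(x)\asymp t(y)$.

In the remaining case consider
\[
r(x,y)=g_k(x-y)-\sum_{\ell<\nu}\sum_m\mathfrak h_{\ell m}(x)\mathfrak j_{\ell m}(y).
\]
Apply $(E+1)[\,\cdot\,]$ in $x$ from the left and $[\,\cdot\,]^\dagger$ in $y$ from the right. Since $-\Delta g_k=(E^2-1)g_k$ off the origin, this turns $g_k$ into $G_k$, and hence $r$ into $K^\nu_k$. Both $r$ and $\nabla_xr$ vanish to order $\nu$ at $y=0$. Their $y$-derivatives of order $\nu$ are $O(\rho_\nu(x))$ for $|y|\le|x|/2$, because $|k|^{\nu-\ell}\rho_\ell\le\rho_\nu$. Taylor's formula gives $|K^\nu_k|\lesssim\rho_\nu(x)\la y\ra^\nu$, which is \eqref{near}.

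Finally, $\chi_{j,k\omega}$ is a bounded multiple of $[e^{ik\omega\cdot y}]e_j$. Remove the partial waves with $\ell<\nu$ from $e^{ik\omega\cdot y}$. What remains is a function of $ky$ with bounded derivatives that vanishes to order $\nu$ at the origin. So it and its gradient in $y$ are $O((k/t(y))^\nu)$. This proves \eqref{pw}.\qed

\subsection*{Proof of Lemma \ref{finite}}

Since $\dim\N<\infty$, it suffices to show that any $\Phi_*\in\N$ that decays faster than every power is zero. We use a Carleman estimate with power weights.

Let $r=|x|=e^s$, $\sigma_r=\sigma\cdot\hat x$ and $\kappa=1-i\sigma\cdot(x\times\nabla)$. The selfadjoint operator $\kappa$ acts on the sphere, has integer spectrum, and anticommutes with $\sigma_r$. Moreover $r\sigma\cdot\nabla=\sigma_r(\partial_s+1-\kappa)$.

Let $\psi=\zeta\Phi_*$, where $\zeta$ is smooth, zero for $r\le R$ and one for $r\ge2R$. Put $f=(D^0-1)\psi$. The upper and lower components satisfy
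\begin{gather*}
(\partial_s+1-\kappa)\psi_-=i\sigma_rrf_+,\qquad(\partial_s+\kappa)(\sigma_rr\psi_-)=ir^2f_+,\\
(\partial_s+1-\kappa)\psi_+=i\sigma_r(2r\psi_-+rf_-).
\end{gather*}
Use the norms $\|f\|_{(\tau)}=\|r^{\tau-3/2}f\|_2$ with $\tau\in\mathbb N+\frac12$. After multiplication by $e^{\tau s}$ and Fourier transformation in $s$, the operator $\partial_s$ becomes $i\xi-\tau$. The multipliers $i\xi-\tau+1-\kappa$ and $i\xi-\tau+\kappa$ have modulus at least $1/2$. Their moduli add up to at least $2\tau-1$, so their product has modulus at least $(2\tau-1)/4$. Hence
\[
\|\psi\|_{(\tau)}\le C\tau^{-1}\|r^2f\|_{(\tau)}+C\|rf\|_{(\tau)},
\]
with an absolute constant $C$.

Now $f=-A\psi$ up to a term supported in $r\le2R$. For large $R$ and $\tau$ the contribution of $A\psi$ can be absorbed on the left, and we get $\|\psi\|_{(\tau)}\le C_R(2R)^\tau$. Letting $\tau\to\infty$ shows that $\Phi_*=0$ for $r>2R$. Unique continuation gives $\Phi_*=0$.\qed

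\subsection*{Proof of Lemma \ref{exp}}

\emph{Splitting off the monopole.} Fix a large $R$ with $\operatorname{supp}W\subset\{|x|\le R\}$. Put $\mathfrak v=|A|+|B|+1_{|x|\le R}$, so that $\|\mathfrak v\|\lesssim1$. On $|x|>R$ we have $U_0=K^1_0F_0+\sH^0_{00}Q$. Hence $U_0=u'+u''$ there, where
\[
u'=K_0^1\big((F_0)_{\le R}-V_{>R}u'\big),\qquad u''=\sH^0_{00}Q-K^1_0V_{>R}u'' .
\]
The Neumann series give $|u'c|\lesssim|c|\la x\ra^{-2}$ and $|u''c|\lesssim|Qc|\la x\ra^{-1}$.

Choose a bounded $4\times2$ function $b_0$ supported in $|x|\le R$ with $q^0_{00}(b_0)=1$, and set
\[
F''=-V_{>R}u''+b_0\big(Q+q^0_{00}(V_{>R}u'')\big),\qquad F'=F_0-F'' .
\]
Then $q^0_{00}(F')=0$, so that
\begin{equation}\label{split}
\int(1+\beta)F'=0,\qquad|F'c|\lesssim|c|\,\mathfrak v\la y\ra^{-2},\qquad|F''c|\lesssim|Qc|\,\mathfrak v\la y\ra^{-1}.
\end{equation}
By \eqref{K}, the function $v=G_0F'$ is $O(\la x\ra^{-2})$. Define
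\[
N=\tfrac12\la v,v\ra+Q^*Q .
\]
Since $W^*(v+G_0F'')=1-M(0)$ is close to $1$, we have $|c|\lesssim\|vc\|_2+|Qc|$. Thus $N\asymp1$.

The same estimates, applied to differences, show that replacing $B$ by $0$ changes $Q$ by $O(\|B\|)$ and $v$ by $O(\|B\|\la x\ra^{-2})$. If $\N\subset L^2$ and $B=0$, then $Q=0$, $F''=0$ and $v=\Phi$. This proves the last statement of the lemma.

\emph{Proof of (a).} Put $\Delta_k=G_k-G_0$, $d_k=g_k-g_0$ and $\pi_k(x)=\min(k,\la x\ra^{-1})$. By \eqref{basic} and \eqref{split}, $|\Delta_{\pm k}F''c|\lesssim|Qc|\pi_k$. For $F'$ we use
\[
\Delta_k=(1+\beta)d_k-i\alpha\cdot\nabla d_k+(E-1)g_k,
\]
where $|d_k|\lesssim k$ and $|\nabla d_k(z)|\lesssim k\min(k,|z|^{-1})$. In the first term, \eqref{split} allows us to replace $d_k(x-y)$ by $d_k(x-y)-d_k(x)=O(k|y|\pi_k(x))$. The other two terms are both $O(k^2+k^2/|z|)$ and $O(k/|z|)$. Hence
\begin{equation}\label{DF}
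|\Delta_{\pm k}F'c|\lesssim k|c|\pi_k,\qquad|\Delta_{\pm k}F_0c|\lesssim s(c)\pi_k .
\end{equation}
We have $U_{\pm k}-U_0=(1+G_{\pm k}\tV)^{-1}\Delta_{\pm k}F_0$, and the inverse is bounded on $L^\infty$ and on $\X$. Therefore
\begin{equation}\label{DU}
|(U_{\pm k}-U_0)c|\lesssim s(c)\pi_k ,
\end{equation}
which contains (a).

\emph{Proof of (b).} By \eqref{dual}, $M(k)-M(0)=-\la F_{-k},\Delta_kF_0\ra$. By \eqref{split} and \eqref{DU}, $\|(F_{-k}-F')c'\|_1\lesssim s(c')$. By \eqref{DF},
\[
|\la F'c',\Delta_kF''c\ra|=|\la\Delta_{-k}F'c',F''c\ra|\lesssim k^2|c'||Qc| .
\]
It follows that
\[
\la c',(M(k)-M(0))c\ra=-\la F'c',\Delta_kF'c\ra+O\big(k\,s(c')s(c)\big).
\]

Write $d_k=ik/4\pi-k^2|z|/8\pi+\varrho$. Then $|\nabla\varrho|\lesssim|k|^3|z|$ and $|\nabla^2\varrho|\lesssim|k|^3$. With $G^{(2)}=\frac12g_0-(D^0+1)|z|/8\pi$ we have
\[
\Delta_k=(1+\beta)\Big(\frac{ik}{4\pi}+\varrho\Big)+k^2G^{(2)}+O\big(|k|^3(|z|+|z|^{-1})\big).
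\]
In $\la F',\Delta_kF'\ra$ the constant term drops out by \eqref{split}. For the same reason $\varrho(x-y)$ may be replaced by
\[
\varrho(x-y)-\varrho(x)-\varrho(-y)+\varrho(0)=O(|k|^3|x||y|).
\]
Since $\int\la y\ra|F'|\lesssim1$, we obtain
\begin{equation}\label{second}
\la F',\Delta_kF'\ra=k^2\la F',G^{(2)}F'\ra+O(|k|^3).
\end{equation}

The same computation applies to small $k$ on the positive imaginary axis, where $E<1$ and $G_k=(D^0-E)^{-1}$. There the left side of \eqref{second} equals
\[
(E-1)\la(D^0-E)^{-1}(D^0-1)v,v\ra .
\]
As $E\uparrow1$, the operator $(D^0-E)^{-1}(D^0-1)$ tends strongly to $1$, and $(E-1)/k^2\to\frac12$. So $\la F',G^{(2)}F'\ra=\frac12\la v,v\ra$. Since $k^2Q^*Q\le kQ^*Q$, this proves (b).

\emph{Proof of (c).} We have $|\sJ^k_{00}-\sJ^0_{00}|\lesssim\la y\ra\pi_k(y)$ and $F_k-F_0=-\tV(U_k-U_0)$. So \eqref{split} and \eqref{DU} give
\[
|q^k_{00}(F_kc)-Qc|\lesssim k|c|+s(c)\int\mathfrak v\,\pi_k .
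\]
The integral tends to zero with $k$ and $\|B\|$. Hence $|Qc|\lesssim|q^k_{00}(F_kc)|+k|c|$, and (c) follows from \eqref{opt}.\qed

\subsection*{Proof of Proposition \ref{counter}}

We first find an electric potential $B_1$ with $\hB_1=0$ for which the Hermitian matrix $\Sigma=\la\widetilde R_0B_1\Phi,B_1\Phi\ra$ has nonzero trace. Let $B_1(x)=f(x/r)$, where $f$ ranges over a real space of dimension $n^2+1$ of test functions supported in $1<|x|<2$, and $r$ is large.

By Lemma \ref{multi} and $L=1$, the upper component of $\Phi_l$ is $\psi_l+o(|x|^{-2})$, where $\psi_l$ is a nonzero dipole field. The lower component is $o(|x|^{-2})$. The functions $G_0B_1\Phi$ and $\widetilde R_0B_1\Phi$ are bounded uniformly in $r$. Since $A$ and $W$ have compact support, it follows that $\Sigma=\la G_0B_1\Phi,B_1\Phi\ra+O(1)$. By scaling,
\[
r^{-1}\tr\Sigma\to2\sum_l\la f\psi_l,g_0f\psi_l\ra\qquad(r\to\infty).
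\]
The limit is a positive definite quadratic form in $f$. Fix $r$ so large that $\tr\Sigma$ is positive definite too. The condition $\hB_1=0$ consists of $n^2$ real linear equations, so it has a solution $f\ne0$.

Let $B_2$ be the indicator function of a ball so large that $\hB_2>0$. Put $B=tB_1+st^2B_2$. For $s$ large and then $t>0$ small, $B\in\mathcal W_K$. By \eqref{defZ} and \eqref{M0},
\[
\hB=st^2\hB_2,\qquad H_B=2st^2(\hB_2-\Sigma/s)+O(t^3).
\]
Let $\kappa$ be an eigenvalue of $2(\hB_2-\Sigma/s)$; it is positive for large $s$. Choose $k^2=st^2\kappa+O(t^3)$ in the spectrum of $H_B$. Then $\|B\|_1+\|B\|_\infty=O(k)$, and Corollary \ref{cor}(b) gives $\cS(k,B)\gtrsim k^{-2}$, with constants depending on $s$.

If \eqref{old} were true, then $\min_{|x|=1}|(\hB+\widehat Rk^2)x|=O(k^3)$. Dividing by $st^2$ and letting $t\to0$, we would get $\det(\hB_2+\kappa\widehat R)=0$. This polynomial in $\kappa$ does not depend on $s$ and is nonzero at $\kappa=0$. So for all large $s$, all eigenvalues of $2(\hB_2-\Sigma/s)$ would lie in one finite set. Then $\tr(\hB_2-\Sigma/s)$ would take only finitely many values, contradicting $\tr\Sigma\ne0$.\qed

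\end{document}
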